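\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathtools,enumitem,fullpage,tikz}
\usepackage[colorlinks]{hyperref}

\newcommand{\fA}{\mathfrak A}
\newcommand{\fB}{\mathfrak B}
\newcommand{\fD}{\mathfrak D}
\newcommand{\cA}{\mathcal A}
\newcommand{\cH}{\mathcal H}
\newcommand{\cN}{\mathcal N}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\bbR}{\mathbb R}
\newcommand{\bbC}{\mathbb C}
\newcommand{\sR}{\mathsf R}
\newcommand{\sQ}{\mathsf Q}
\DeclareMathOperator{\id}{id}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{question}[equation]{Question}
\newtheorem{thmalpha}{Theorem}
\renewcommand{\thethmalpha}{\Alph{thmalpha}}
\newtheorem{coralpha}[thmalpha]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
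\newtheorem{fact}[equation]{Fact}
\newtheorem{facts}[equation]{Facts}
\newtheorem{exs}[equation]{Examples}
\newtheorem{rem}[equation]{Remark}

\title{Haag duality, translation invariance, and local topological order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Naaijkens, Penneys, and Wallick derived Haag duality for a local topological order (LTO) from an additional axiom matching the boundary algebras on the two sides of a cut.
We show that for 2D quantum spin systems, translation invariance can take the place of such axioms.
Every periodic pure state with an area law and sublinear mutual information across thin collars satisfies approximate Haag duality, and hence exact Haag duality for generic cones.
Combined with the estimates in a recent proof of the 2D area law, this covers periodic limits of uniformly gapped finite systems, with no commutativity or frustration-freeness assumption.
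For periodic models satisfying only the first LTO axiom, we prove bounded spread Haag duality, with one spread for all cones.
Without periodicity, we obtain exact Haag duality from the first three LTO axioms.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A pure state $\psi$ of a 2D quantum spin system assigns a von Neumann algebra $\cA(\Lambda)$ to each cone $\Lambda$.
The construction of a braided tensor category of anyons from these algebras rests on \emph{Haag duality}, $\cA(\Lambda^c)'=\cA(\Lambda)$, or on its approximate \cite{Oga22} or bounded spread \cite{BBC25} versions.
Duality was first proved for abelian quantum double models \cite{Naa12,FN15}, and much later for string-net models \cite{OPR25}.
Naaijkens, Penneys, and Wallick \cite[Thm.~A]{NPW26} proved it for systems obeying the local topological order axioms (LTO1)--(LTO4) of \cite{JNPW25}, a further axiom (LTO-HD), and faithfulness and central support conditions.

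Since then, Kato and Ogata have derived Haag duality from the entanglement bootstrap axioms \cite{KO26}.
Liu and van Luijk have characterized it by the asymptotic vanishing of a conditional mutual information, and deduced it from a strict area law $S(X)=\alpha|\partial X|-\gamma\, b_0(\partial X)+o(1)$ \cite{LvL26}.
These hypotheses prescribe an exact or $o(1)$ cancellation between entropies, and gapped ground states need not have it.
Indeed, a state with one nonabelian anyon violates even approximate Haag duality \cite{WW26}, and the cluster state violates exact duality for some cones \cite{LLN26}.

In this article, we show that for translation-invariant states it suffices to control entropies to \emph{leading order}.
We call $\psi$ \emph{periodic} if it is invariant under a finite index subgroup of $\bbZ^2$.
We write $T^{+t}$ for the $t$-neighborhood of $T$, and $\Lambda_\varepsilon$ for the cone $\Lambda$ widened by the angle $\varepsilon$ on each side.
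Our hypotheses concern only lattice squares $T$, of $n\times n$ sites.
\begin{enumerate}[label=\textup{(E\arabic*)}]
\item\label{E1}
(Area law) There is a $C$ such that $S(T)\le Cn$ for all $n$ and $T$.
\item\label{E2}
(Sublinear collar information) For each $\theta>0$, $\sup_T I\big(T:(T^{+\theta n})^c\big)=o(n)$ as $n\to\infty$.
\end{enumerate}

\begin{thmalpha}\label{thm:Main}
Let $\psi$ be a periodic pure state of a quantum spin system on $\bbZ^2$ satisfying \ref{E1} and \ref{E2}.
Then for every cone $\Lambda$ and every $\varepsilon>0$,
\[
\cA(\Lambda^c)'\subseteq\cA(\Lambda_\varepsilon).
\]
Thus $\psi$ satisfies approximate Haag duality, and for each apex and axis, $\cA(\Lambda^c)'=\cA(\Lambda)$ for all but countably many opening angles.
\end{thmalpha}

The last sentence follows from the inclusion by \cite[Thm.~2.5]{LLN26}.
The theorem also holds almost surely for stationary random states (Corollary \ref{cor:Disorder}).
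The recent preprint \cite{OAI26} on the 2D area law derives estimates of the form \ref{E1} and \ref{E2} from a spectral gap.
Taking these as input (Theorem \ref{thm:OAI}), we obtain the following.

\begin{coralpha}\label{cor:Gapped}
The conclusions of Theorem \ref{thm:Main} hold for every periodic state on $\bbZ^2$ which is a thermodynamic limit of unique, uniformly gapped ground states of finite range Hamiltonians, in the sense of Definition \ref{defn:Gapped}.
\end{coralpha}

In particular, approximate Haag duality is no longer an assumption in the sector theory of \cite{Oga22} for these states.
This corollary is our only use of \cite{OAI26}, whose proofs we have not checked.

We then return to the setting of \cite{NPW26}.
The axiom (LTO1), a form of the topological quantum order condition of \cite{BHM10}, already implies \ref{E1} and \ref{E2}, and it gives a sharper conclusion.

\begin{thmalpha}\label{thm:Spread}
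Let $(\fA,p)$ be a quantum spin system on $\bbZ^2$ with a periodic net of projections satisfying \textup{(LTO1)} for rectangles.
Then the canonical state satisfies the conclusions of Theorem \ref{thm:Main}.
Moreover, there is a $t<\infty$ such that $\cA(\Lambda^c)'\subseteq\cA(\Lambda^{+t})$ for every cone $\Lambda$.
\end{thmalpha}

This applies to every translation-invariant commuting projector model satisfying (LTO1), without any knowledge of its boundary algebras.
One cannot take $t=0$, nor remove the exceptional angles in Theorem \ref{thm:Main}, because the cluster state fails Haag duality for cones with a boundary ray of slope $\pm1$ \cite[Prop.~1.3]{LLN26}.
If the boundary axioms are available, we get exact duality with no symmetry assumption, in any dimension.

\begin{thmalpha}\label{thm:Exact}
Let $(\fA,p)$ be a quantum spin system on $\bbZ^\nu$ satisfying \textup{(LTO1)--(LTO3)} for disk-like regions.
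Then $\cA(\Lambda^c)'=\cA(\Lambda)$ for every region $\Lambda$ which is admissible in the sense of Definition \ref{defn:Admissible}.
\end{thmalpha}

Admissibility is a purely geometric condition, and Examples \ref{exs:Admissible} verify it for lattice cones.
For such regions of a spin system, (LTO-HD), (LTO4), and faithfulness may therefore all be dropped from \cite[Thm.~A]{NPW26}.
That theorem also treats abstract nets of algebras, about which we say only Remark \ref{rem:Abstract}.

The idea behind Theorem \ref{thm:Main} is an averaging argument.
Failure of duality is measured by a conditional mutual information located at the tip of the cone.
We slide the tip through a square of side $n$.
By the chain rule, the contributions of order $n$ many positions add up to at most one conditional mutual information at scale $n$, and \ref{E1} and \ref{E2} force this to be $o(n)$.
By periodicity, all positions are equivalent, so each contributes zero.
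A single nonabelian anyon escapes this argument because it occupies only one position.

The closest earlier work is \cite{LvL26}.
The passage from conditional mutual information to duality by a recovery channel is due to its authors, and our Proposition \ref{prop:Criterion} is a two-region version of their criterion with a fixed threshold.
They also use translation invariance, to show that half-chain duality in 1D is equivalent to zero entropy density.
The entropy combination we use is that of axiom A1 in \cite{SKK20}.
Related recovery conditions are studied under the name of extendibility in \cite{KKR24,KKR26}.

\section{Background}

\subsection{Cone algebras}

Let $\fA$ be the quasi-local algebra with a copy of $M_d(\bbC)$ at each site of $\bbZ^2$.
Sections \ref{sec:Entropy}, \ref{sec:Criterion}, and \ref{sec:Exact} apply equally to $\bbZ^\nu$.
We fix a pure state $\psi$ with cyclic vector $\Omega\in\cH\coloneqq L^2(\fA,\psi)$, and we set $\cA(Z)\coloneqq\fA(Z)''$.
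A subset of $\bbR^2$ stands for the lattice sites in it when used as a region.
Neighborhoods $Z^{+t}$ are closed and taken in the $\ell^\infty$ metric.
Rectangles and squares are parallel to the axes.

A \emph{cone} is an open sector of $\bbR^2$ with arbitrary apex and axis, and with opening angle in $(0,2\pi)$.
We consider $\Lambda_\varepsilon$ only when it is again a cone.

\begin{fact}[{\cite[Thm.~2.5]{LLN26}}]\label{fact:AHD}
The following are equivalent:
approximate Haag duality in the sense of \cite{Oga22};
the inclusion $\cA(\Lambda^c)'\subseteq\cA(\Lambda_\varepsilon)$ for all cones $\Lambda$ and all $\varepsilon>0$;
Haag duality for all but countably many cones with any given apex and axis.
\end{fact}

\subsection{Entropy}\label{sec:Entropy}

We write $S(Y)$ for the von Neumann entropy of $\psi$ on a finite set $Y$, with natural logarithms.
Juxtaposition denotes disjoint union.
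Conditional entropy $S(Y|Z)$, mutual information $I(Y:Z)$, and conditional mutual information $I(Y:E|B)$ have their usual meanings.
We freely use strong subadditivity and the Araki--Lieb inequality $S(Y)\le S(YZ)+S(Z)$.
For infinite $Z$, $S(Y|Z)$ is the infimum over finite subsets of $Z$.
Mutual information of infinite sets is the supremum over finite subsets.

If $F$ is finite, irreducibility gives $\cH=\cH_F\otimes\cH_{F^c}$ with $\cA(F^c)=B(\cH_{F^c})$, and $\Omega$ has finite Schmidt rank.
By continuity of relative entropy along increasing subalgebras \cite[Ch.~5]{OP93}, mutual information with $F^c$ can be computed in this factorization.
Hence for finite disjoint $Y,Z$,
\begin{equation}\label{eq:Pure}
I\big(Y:(YZ)^c\big)=S(Y)+S(YZ)-S(Z)=S(Y)+S(Y|Z).
\end{equation}

\begin{defn}
For pairwise disjoint $Y,B,D$ with $Y$ finite, the \emph{defect} is
\[
\delta(Y;B,D)\coloneqq S(Y|B)+S(Y|D).
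\]
\end{defn}

\begin{facts}
The defect has the following properties.
\begin{enumerate}[label=\textup{($\delta$\arabic*)}]
\item\label{d:CMI}
If $B,D$ are finite and $E=(YBD)^c$, then $\delta(Y;B,D)=I(Y:E|B)\geq0$ by purity.
In general, $\delta(Y;B,D)$ is the infimum of the defects over finite subsets of $B$ and $D$.
\item\label{d:Chain}
If $Y\supseteq Z_0\supseteq Z_1\supseteq\dots\supseteq Z_M$, then
\[
\sum_{k=0}^{M-1}\delta\big(Z_k\setminus Z_{k+1};\ B\cup Z_{k+1},\ D\cup(Y\setminus Z_k)\big)\le\delta(Y;B,D).
\]
In particular ($M=1$), moving sites from $Y$ into $B$ or $D$ cannot increase the defect.
\end{enumerate}
For \ref{d:Chain}, the chain rule gives $\delta(Y_1Y_2;B,D)=\delta(Y_1;B,DY_2)+\delta(Y_2;BY_1,D)$.
Iterate this, and discard the nonnegative terms belonging to $Z_M$ and $Y\setminus Z_0$.
\end{facts}

\begin{fact}[Fawzi--Renner {\cite{FR15}}]\label{fact:FR}
For a state $\rho_{YBE}$ on a finite dimensional tripartite system, there is a channel $\mathcal R$ from $B$ to $BE$ such that the root fidelity of $\rho_{YBE}$ and $(\id_Y\otimes\mathcal R)(\rho_{YB})$ is at least $e^{-I(Y:E|B)/2}$.
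In particular,
\[
\|\rho_{YBE}-(\id_Y\otimes\mathcal R)(\rho_{YB})\|_1\le2\sqrt{I(Y:E|B)}.
\]
\end{fact}

\subsection{Local topological order}

We follow \cite{JNPW25} and \cite[\S2.1]{NPW26}.
A net of projections consists of $p_R\in\fA(R)$ with $p_S\le p_R$ for $R\subseteq S$.
There are two global constants $r$ and $s$, and the axioms are imposed on regions that are unions of $r$-cubes.
One writes $R\ll S$ if $R^{+s}\subseteq S$.
One writes $R\Subset S$ if $R\subseteq S$ meets $\partial S$ in an interval (a disk when $\nu>2$) and $S\setminus R$ is a union of $s$-cubes.
The boundary algebra $\fB(R\Subset S)$ consists of operators $xp_S$, where $x$ ranges over a certain $*$-subalgebra of $p_R\fA(R)p_R$ commuting with $p_S$.
We need three axioms.
\begin{enumerate}[label=\textup{(LTO\arabic*)}]
\item If $R\ll S$, then $p_S\fA(R)p_S=\bbC p_S$.
\item If $R\Subset S$, then $p_S\fA(R)p_S=\fB(R\Subset S)$.
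\item If $R_1\subseteq R_2$, both $R_i\Subset S$, and $\partial R_1\cap\partial S=\partial R_2\cap\partial S$, then $\fB(R_1\Subset S)=\fB(R_2\Subset S)$.
\end{enumerate}
Under (LTO1), the formula $p_Sxp_S=\psi(x)p_S$ defines the \emph{canonical state}, which is pure and has $\psi(p_S)=1$ for all $S$ \cite[\S2.3]{JNPW25}.
It is periodic if the net $p$ is.

We say that $\psi$ has \emph{finite correlation range} if for some $s_0$ we have $I(R:(R^{+s_0})^c)=0$ for every rectangle $R$.

\begin{lem}\label{lem:FiniteRange}
Under \textup{(LTO1)} for rectangles, the canonical state has finite correlation range.
A pure state on $\bbZ^2$ with finite correlation range satisfies \ref{E1} and \ref{E2}.
\end{lem}
\begin{proof}
Take $s_0=r+s$, so that $R^{+r}\ll S\coloneqq R^{+s_0}$.
For $x\in\fA(R)$ and local $z\in\fA(S^c)$,
\[
\psi(xz)=\psi(p_Sxp_Sz)=\psi(x)\psi(z).
\]
For the second claim, \ref{E2} is immediate.
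By \eqref{eq:Pure}, $S(T)+S(T^{+s_0})=S(T^{+s_0}\setminus T)$, and this annulus has $O(n)$ sites, which gives \ref{E1}.
\end{proof}

\section{An entropic criterion for inclusions of cone algebras}\label{sec:Criterion}

\begin{defn}
For arbitrary sets of sites $\Lambda,\Delta$ and a finite set $X$, put
\[
\kappa_X(\Lambda,\Delta)\coloneqq\inf\{\delta(Y;B,D): X\subseteq Y,\ B\subseteq\Delta,\ D\subseteq\Lambda^c\},
\qquad
\kappa(\Lambda,\Delta)\coloneqq\sup_X\kappa_X(\Lambda,\Delta).
\]
The infimum is over pairwise disjoint $Y,B,D$ with $Y$ finite.
By \ref{d:CMI}, we may also require $B,D$ to be finite.
\end{defn}

We have $\kappa(\Lambda,\Delta)=\kappa(\Delta^c,\Lambda^c)$, and $\kappa$ does not increase when $\Lambda$ shrinks or $\Delta$ grows.
Since $B$ and $D$ avoid $X$, and $\kappa_X$ increases with $X$, changing $\Lambda$ or $\Delta$ at finitely many sites does not change $\kappa$.

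\begin{prop}[cf.~{\cite[Thm.~A]{LvL26}}]\label{prop:Criterion}
If $\Lambda\subseteq\Delta$ and $\kappa(\Lambda,\Delta)<1/4$, then $\cA(\Lambda^c)'\subseteq\cA(\Delta)$.
\end{prop}
\begin{proof}
Choose $\eta<1$ with $\kappa(\Lambda,\Delta)<\eta^2/4$, and let $y\in\cA(\Lambda^c)'$.
Given a finite set $X$, choose finite disjoint $Y\supseteq X$, $B\subseteq\Delta$, and $D\subseteq\Lambda^c$ with defect at most $\eta^2/4$.
Put $E=(YBD)^c$, so that $y\in\fA(D)'=B(\cH_Y\otimes\cH_B\otimes\cH_E)$.

The reduced state of $\Omega$ on $\cH_E$ has finite dimensional support.
Compress to this support and then apply the adjoint of the channel in Fact \ref{fact:FR}.
This gives a unital completely positive (ucp), $\fA(Y)$-bimodular map $\Psi:\fA(D)'\to\fA(YB)$ with
\[
|\langle\Omega,(z-\Psi(z))\Omega\rangle|\le\eta\|z\|\qquad\qquad\forall\,z\in\fA(D)'.
\]
Set $y_X\coloneqq\Psi(y)$, so $\|y_X\|\le\|y\|$.
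Taking $z=u_1^*yu_2$, we get
\begin{equation}\label{eq:WeakApprox}
|\langle u_1\Omega,(y-y_X)u_2\Omega\rangle|\le\eta\|y\|
\qquad\qquad\text{for all unitaries }u_1,u_2\in\fA(X).
\end{equation}
By bimodularity, $y_X$ commutes with $\fA(Y\setminus\Lambda)$.
Therefore $y_X\in\fA((Y\cap\Lambda)\cup B)\subseteq\cA(\Delta)$.

Let $y'$ be a weak cluster point of the $y_X$ as $X$ exhausts the lattice.
It commutes with every local operator in $\Lambda^c$, so $y'\in\cN\coloneqq\cA(\Delta)\cap\cA(\Lambda^c)'$.
By Kadison transitivity, the vectors $u\Omega$ with $u$ a local unitary are dense in the unit sphere of $\cH$.
Thus \eqref{eq:WeakApprox} gives $\|y-y'\|\le\eta\|y\|$.
Applying this to $y-y'\in\cA(\Lambda^c)'$ and iterating expresses $y$ as a norm convergent series in $\cN$.
\end{proof}

\section{Haag duality for periodic states}

In \S\ref{sec:Square} and \S\ref{sec:Slide}, we assume that $\psi$ is pure and satisfies \ref{E1} and \ref{E2}.
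Periodicity enters only in the proof of Theorem \ref{thm:Main} itself.

\subsection{The defect of a large square}\label{sec:Square}

We call closed squares $\sR,\sQ\subset\bbR^2$ with integer vertices a \emph{crossing pair} if their boundaries meet in exactly two points, neither of which is a vertex of either square.
For $n\in\mathbb N$ and $\theta>0$, define lattice regions
\begin{equation}\label{eq:RBD}
R\coloneqq n\sR,\quad Q\coloneqq n\sQ,\quad w\coloneqq\lfloor\theta n\rfloor,\quad
B\coloneqq(R^{+w}\setminus R)\cap Q,\quad D\coloneqq(R^{+w}\setminus R)\setminus Q^{+w}.
\end{equation}
So $B$ and $D$ are two arcs of a collar around $R$, separated by two small gaps.

\begin{lem}\label{lem:Square}
For each crossing pair and all sufficiently small $\theta>0$,
\[
\limsup_{n\to\infty}\frac{\delta(R;B,D)}{n}\le12C\theta.
\]
\end{lem}
\begin{proof}
Let $R_0\subset R_1\subset R_2$ be the lattice squares with $R_0^{+w}=R_1=R$ and $R_2=R^{+w}$.
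For $i=1,2$, split the ring $N_i\coloneqq R_i\setminus R_{i-1}$ into
\[
B_i\coloneqq N_i\cap Q,\qquad G_i\coloneqq N_i\cap(Q^{+w}\setminus Q),\qquad D_i\coloneqq N_i\setminus Q^{+w}.
\]
Then $B=B_2$ and $D=D_2$.
For small $\theta$, each $G_i$ consists of two $w\times w$ squares, so $S(G_i)\le g\coloneqq2Cw$ by \ref{E1}.
Let $\mu$ be the largest of
\[
I(R_0:R_1^c),\qquad I(R_1:R_2^c),\qquad I(Q:(Q^{+w})^c).
\]
By \ref{E2}, $\mu=o(n)$ for fixed $\theta$.

By \eqref{eq:Pure}, $S(R_0|N_1)\le\mu-S(R_0)$.
Conditioning on more sites preserves this bound.
Together with subadditivity, it gives
\begin{align*}
S(RB)&\le S(N_1B_2)-S(R_0)+\mu\le S(B_1B_2)+S(D_1)-S(R_0)+g+\mu,\\
S(RD)&\le S(N_1D_2)-S(R_0)+\mu\le S(D_1D_2)+S(B_1)-S(R_0)+g+\mu.
\end{align*}
The $B_i$ lie in $Q$ and the $D_i$ lie outside $Q^{+w}$, so $I(B_1B_2:D_1D_2)\le\mu$.
Using the Araki--Lieb inequality, first to restore the $G_i$ and then to restore $R_0$,
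\begin{alignat*}{2}
S(B_1B_2)+S(D_1D_2)&\le S(N_1N_2)+2g+\mu&&\le S(R_2)+S(R_0)+2g+\mu,\\
S(B_1)+S(D_1)&\le S(N_1)+g+\mu&&\le S(R_1)+S(R_0)+g+\mu.
\end{alignat*}
When we add these four inequalities, the terms $S(R_0)$ cancel, leaving
\[
S(RB)+S(RD)\le S(R_1)+S(R_2)+5g+4\mu.
\]
Finally, \eqref{eq:Pure} gives $S(R_1)+S(R_2)\le S(N_2)+\mu\le S(B)+S(D)+g+\mu$.
Hence $\delta(R;B,D)\le6g+5\mu$.
\end{proof}

\subsection{Sliding the apex}\label{sec:Slide}

We call cones $\Lambda,\Delta$ a \emph{nested pair} if both have apex $0$ and opening angle less than $\pi$, and $\overline\Lambda\setminus\{0\}\subset\Delta$.

\begin{lem}\label{lem:Geometry}
For each nested pair, there is a crossing pair such that $0$ is interior to $\sR$,
\[
\alpha\coloneqq\partial\sR\cap\sQ\subset\Delta,
\qquad\text{and}\qquad
\beta\coloneqq\partial\sR\setminus\operatorname{int}\sQ\subset\bbR^2\setminus\overline\Lambda.
\]
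\end{lem}
\begin{proof}
Choose a cone $\Gamma$ such that $\Lambda,\Gamma$ and $\Gamma,\Delta$ are nested pairs, and whose boundary rays have rational slopes other than $\pm1$.
Its opening angle is less than $\pi$, so $\overline\Gamma$ meets some closed coordinate quadrant only at $0$.
After a rotation, this quadrant is $[0,\infty)^2$.
For a large integer $K$ and $\sR=[-1,K]^2$, the arc $\partial\sR\cap\overline\Gamma$ then misses the top and right sides of $\sR$.
Its endpoints are rational and are not vertices of $\sR$.

If the arc lies in one side, let $\sQ$ be the square having the arc as a midline.
Otherwise its endpoints are $(x,-1)$ and $(-1,y)$, and we let $\sQ$ be the square of side $2K+2$ with upper right vertex $(x,y)$.
In both cases, $\alpha=\partial\sR\cap\overline\Gamma$ and $\beta=\partial\sR\setminus\Gamma$.
Rescaling makes all vertices integral.
\end{proof}

The following cartoon shows the proof of the next proposition.
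The collar arcs $B,D$ stay fixed while the apex moves through $R$.
\[
\begin{tikzpicture}[scale=.95]
\fill[red!20] (-1.8,-1.8) rectangle (1.8,1.8);
\fill[white] (-1.5,-1.5) rectangle (1.5,1.5);
\fill[white] (-1.4,-1.81) rectangle (1.4,-1.49);
\fill[blue!25] (-1.15,-1.8) rectangle (1.15,-1.5);
\fill[blue!10] (-.64,-1.5) -- (0,.1) -- (.64,-1.5) -- cycle;
\fill[orange!50] (-.78,-1.5) -- (0,.45) -- (.78,-1.5) -- (.64,-1.5) -- (0,.1) -- (-.64,-1.5) -- cycle;
\draw[gray] (-.92,-1.5) -- (0,.8) -- (.92,-1.5);
\draw (-.78,-1.5) -- (0,.45) -- (.78,-1.5);
\draw (-.64,-1.5) -- (0,.1) -- (.64,-1.5);
\draw[thick] (-1.5,-1.5) rectangle (1.5,1.5);
\node at (-1.15,1.15) {$\scriptstyle R$};
\node at (0,-1.66) {$\scriptstyle B$};
\node at (0,1.65) {$\scriptstyle D$};
\node at (0,-1.1) {$\scriptstyle Z_{k+1}$};
\draw[->] (2.1,.25) node[right] {$\scriptstyle Z_k\setminus Z_{k+1}$} -- (.05,.22);
\end{tikzpicture}
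\]

\begin{prop}\label{prop:Slide}
Let $\Lambda,\Delta$ be a nested pair and let $X$ be finite.
Suppose $u\in\Lambda\cap\bbZ^2$ satisfies $X\subset(\Lambda-u)\setminus(\Lambda+u)$, and put $v\coloneqq2u$.
Then
\[
\lim_{M\to\infty}\frac1M\sum_{k=0}^{M-1}\kappa_{X+kv}(\Lambda+kv,\Delta+kv)=0.
\]
\end{prop}
\begin{proof}
Take $\sR,\sQ,\alpha,\beta$ from Lemma \ref{lem:Geometry}.
By compactness, there is a $c>0$ with
\[
\alpha^{+2c}\subset\Delta,\qquad\beta^{+2c}\cap\Lambda=\emptyset,\qquad\{0\}^{+2c}\subset\sR.
\]
Given $M$, let $n\coloneqq\lceil M\|v\|_\infty/c\rceil$, so that $\|kv\|_\infty\le cn$ for $0\le k<M$.
Define $R,B,D$ by \eqref{eq:RBD}.
For all sufficiently small $\theta$, independently of $n$, we have $B\subset(n\alpha)^{+cn}$ and $D\subset(n\beta)^{+cn}$.
Since $\Lambda$ and $\Delta$ are dilation invariant, it follows for large $M$ and all $0\le k<M$ that
\begin{equation}\label{eq:Margins}
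B\subset\Delta+kv,\qquad D\cap(\Lambda+kv)=\emptyset,\qquad X+kv\subset R.
\end{equation}

Set $Z_k\coloneqq R\cap(\Lambda+kv-u)$.
By convexity, $\Lambda+u\subset\Lambda$, so the $Z_k$ decrease.
The choice of $u$ and \eqref{eq:Margins} give
\[
X+kv\subset Z_k\setminus Z_{k+1},\qquad
B\cup Z_{k+1}\subset\Delta+kv,\qquad
D\cup(R\setminus Z_k)\subset(\Lambda+kv)^c.
\]
So the $k$-th triple in \ref{d:Chain}, with $Y=R$, competes in the infimum defining $\kappa_{X+kv}(\Lambda+kv,\Delta+kv)$.
Consequently,
\[
\sum_{k=0}^{M-1}\kappa_{X+kv}(\Lambda+kv,\Delta+kv)\le\delta(R;B,D).
\]
By Lemma \ref{lem:Square}, the upper limit of the averages is at most $12C\theta\|v\|_\infty/c$.
Neither $c$ nor $v$ depends on $\theta$, so we may let $\theta\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Main}]
Let $\Lambda,\Delta$ be a nested pair and let $X$ be finite.
The open cone $\Lambda$ contains a period $u_0$ of $\psi$.
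Since $u_0\in\Lambda$ and $-u_0\notin\overline\Lambda$, every large multiple $u$ of $u_0$ satisfies the hypothesis of Proposition \ref{prop:Slide}.
By periodicity, each term of the average there equals $\kappa_X(\Lambda,\Delta)$.
Hence $\kappa(\Lambda,\Delta)=0$.

Now let $\Gamma$ be any cone and let $\varepsilon>0$ be small.
If the opening angle of $\Gamma$ is less than $\pi$, there is a nested pair with $\Gamma\subset\Lambda$ and $\Delta\subset\Gamma_\varepsilon$ up to finitely many sites.
Otherwise, there is a nested pair with $(\Gamma_\varepsilon)^c\subset\Lambda$ and $\Delta\subset\Gamma^c$ up to finitely many sites.
In either case, the elementary properties of $\kappa$ give $\kappa(\Gamma,\Gamma_\varepsilon)=0$.
Proposition \ref{prop:Criterion} and Fact \ref{fact:AHD} finish the proof.
\end{proof}

\begin{cor}\label{cor:Disorder}
Let $\mathbb P$ be a Borel probability measure on the state space of $\fA$ that is invariant under a finite index subgroup of $\bbZ^2$.
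If almost every state is pure and satisfies \ref{E1} and \ref{E2}, then almost every state satisfies the conclusions of Theorem \ref{thm:Main}.
\end{cor}
\begin{proof}
As a function of the state, $\kappa_X(\Lambda,\Delta)$ is a countable infimum of continuous functions, with values in $[0,2|X|\log d]$.
Take $u$ in the given subgroup.
Then every term of the average in Proposition \ref{prop:Slide} has the same expectation, which is zero by bounded convergence.
So almost surely $\kappa_X(\Lambda,\Delta)=0$ for all finite $X$ and all nested pairs with rational boundary slopes.
These pairs suffice in the second paragraph of the preceding proof.
\end{proof}

\subsection{Gapped ground states}

\begin{defn}\label{defn:Gapped}
Fix a uniformly bounded finite range interaction on $\bbZ^2$.
Let $V_j$ be rectangles exhausting $\bbZ^2$, and let $H_j$ be Hamiltonians on $V_j$ with uniformly bounded range and interaction strength.
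Assume that for each finite set, the terms of $H_j$ meeting it are those of the fixed interaction once $j$ is large.
Thus arbitrary boundary terms are allowed.
If each $H_j$ has a unique ground state and spectral gap at least $\gamma>0$, we call any weak* limit point of these ground states a \emph{thermodynamic limit of unique, uniformly gapped ground states}.
\end{defn}

We quote the following from \cite{OAI26}.
Part (1) is a case of its Theorem 1.1.
Part (2) is its collar estimate, as displayed in step 3 of its \S1.4, with the set $A$ there equal to the whole domain and the target $T$ a square.

\begin{thm}[{\cite{OAI26}}]\label{thm:OAI}
Let $H$ be a finite range Hamiltonian on a rectangle $V\subset\bbZ^2$ with a unique ground state and gap at least $\gamma$.
There are $C_0,\varepsilon_0>0$, depending only on $\gamma$, the local dimension, the range, and the interaction strength, such that for every square $T\subset V$ of side $n$, the ground state satisfies
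\begin{enumerate}[label=\textup{(\arabic*)}]
\item $S(T)\le C_0n$, and
\item $I(T:V\setminus T^{+t})\le C_0n^{1-\varepsilon_0}$ for $t=C_0n^{1-\varepsilon_0}$.
\end{enumerate}
\end{thm}

\begin{proof}[Proof of Corollary \ref{cor:Gapped}]
Let $\psi$ be the limit state.
Entropies of fixed finite sets are weak* continuous, so (1) gives \ref{E1}.
Once $\theta n\geq C_0n^{1-\varepsilon_0}$, (2) gives $I(T:F)\le C_0n^{1-\varepsilon_0}$ for every finite $F$ outside $T^{+\theta n}$.
This is \ref{E2}.

Purity is standard.
For local $a$, the finite volume gaps give
\[
\lim_j\psi(a^*[H_j,a])\geq\gamma\big(\psi(a^*a)-|\psi(a)|^2\big).
\]
So $\psi$ is a ground state whose GNS Hamiltonian has kernel $\bbC\Omega$.
This Hamiltonian is affiliated with $\fA''$ \cite[Prop.~5.3.19]{BR97}, so $\fA''$ contains the projection onto the cyclic vector $\Omega$, and $\fA''=B(\cH)$.
Now apply Theorem \ref{thm:Main}.
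\end{proof}

\begin{rem}
The same conclusion holds for a translation-invariant interaction with unique, uniformly gapped ground states on growing square tori of even side.
Here every limit state is automatically translation invariant, and it is pure as above.
Fold the torus twice to obtain a finite range Hamiltonian on a square with local dimension $d^4$, and place $T$ at the center of one of the four sheets.
Then (2) gives \ref{E2} by monotonicity of mutual information.
By exponential clustering \cite{NS06}, the four sheets over $T$ become independent in the limit, so their entropies add, and (1) gives \ref{E1}.
\end{rem}

\begin{question}
Do \ref{E1} and \ref{E2} follow from a gap above a unique ground state of the GNS Hamiltonian alone, with no finite volume hypothesis?
\end{question}

\section{Haag duality for LTOs}

\subsection{Strips and pruning}

We prove Theorem \ref{thm:Spread} for every periodic pure state with finite correlation range, which is enough by Lemma \ref{lem:FiniteRange}.
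Group the sites into $m_0\times m_0$ blocks, where $m_0\geq s_0$ and $m_0\bbZ^2$ consists of periods.
Until the proof of Theorem \ref{thm:Spread}, we work on the lattice of blocks, so that
\begin{equation}\label{eq:Standing}
\psi\text{ is }\bbZ^2\text{-invariant}\qquad\text{and}\qquad I(R:(R^{+1})^c)=0\text{ for every rectangle }R.
\end{equation}
These assumptions are preserved by lattice rotations and reflections.
We write $\ell_a$ for the row $\{y=a\}$.

\begin{lem}\label{lem:Strip}
Suppose the strip $W=\{a<y<b\}$ is partitioned as $W_-\sqcup Y\sqcup W_+$, where $Y$ is finite, $W_-$ contains all sites of $W$ far enough to the left, and $W_+$ contains all those far enough to the right.
Then
\[
\delta(Y;W_-\cup\ell_a,W_+\cup\ell_b)=0.
\]
\end{lem}
\begin{proof}
Let $\sigma(h)\coloneqq\lim_m S([1,m]\times[1,h])/m$, which exists by subadditivity.
It is nonnegative, and concave in $h$ by strong subadditivity, hence nondecreasing.
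For $R=[1,m]\times[1,h]$, \eqref{eq:Pure} and \eqref{eq:Standing} give $S(R)+S(R^{+1})=S(R^{+1}\setminus R)$.
This ring consists of two rows of length $m$ and $O(h)$ further sites, so $\sigma(h)+\sigma(h+2)\le2\sigma(1)$.
Thus $\sigma(h)=\sigma(1)$ for all $h\geq1$.

Let $K_j$ be the $j$-th column of $W$, and let $K_{<j}$ be the union of the columns to its left.
By the chain rule, translation invariance, and strong subadditivity,
\[
m\,S(K_0|K_{<0}\cup\ell_a)\le S\big(K_1\cdots K_m\,\big|\,[1,m]\times\{a\}\big)=m\big(\sigma(b-a)-\sigma(1)\big)+o(m)=o(m).
\]
So $S(K_j|K_{<j}\cup\ell_a)\le0$ for all $j$, and in the same way $S(K_j|K_{>j}\cup\ell_b)\le0$.
Summing over $|j|\le m$ gives
\[
\delta(K_{-m}\cdots K_m;\ K_{<-m}\cup\ell_a,\ K_{>m}\cup\ell_b)\le0.
\]
For large $m$, the triple in the statement arises from this one by moving sites out of the first argument.
Apply \ref{d:Chain} and \ref{d:CMI}.
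\end{proof}

An \emph{arm} with vertex $c\in\bbZ^2$ is a horizontal or vertical lattice half-line starting at $c$, or a lattice quadrant with corner $c$.
There are eight arms up to translation.
The next lemma says that an arm attached only near its vertex may be cut down to a bounded piece at small cost.

\begin{lem}\label{lem:Prune}
There is an $L$ with the following property.
Let $Q$ be an arm with vertex $c$, and put $Q_0\coloneqq Q\cap\{c\}^{+L}$.
Let $Z\supseteq Q_0$, let $Y$ be finite and disjoint from $Z\cup Q$, and suppose that
\[
(Y\cup Z)\cap(Q^{+1}\setminus Q)\subseteq\{c\}^{+1}.
\]
Then $S\big(Y\,\big|\,(Z\setminus Q)\cup Q_0\big)\le S(Y|Z)+1/16$.
\end{lem}
\begin{proof}
Put $P\coloneqq(Q^{+1})^c\cup(\{c\}^{+1}\setminus Q)$, which contains $Y$ and $Z\setminus Q$.
Every finite subset of $Q$ lies in a rectangle inside $Q$, so $I((Q^{+1})^c:Q)=0$ by \eqref{eq:Standing}.
Adding one site raises mutual information by at most twice the logarithm of its dimension, so $I(P:Q)<\infty$.
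Choose $L$ and a finite $P_0\subset P$ with $I(P_0:Q_0)\geq I(P:Q)-1/16$.
By translation invariance, one $L$ works for all arms.

Take finite sets $Z_1\subseteq Z\setminus Q$ and $Q_0\subseteq Q_1\subseteq Z\cap Q$, and put $P_1\coloneqq Y\cup Z_1\cup P_0$.
Then
\begin{align*}
S(Y|Z_1Q_0)-S(Y|Z_1Q_1)&=I(Y:Q_1\setminus Q_0|Z_1Q_0)\le I(P_1:Q_1\setminus Q_0|Q_0)\\
&=I(P_1:Q_1)-I(P_1:Q_0)\le1/16.
\end{align*}
Now let $Z_1$ and $Q_1$ increase.
\end{proof}

We refer to replacing $Z$ by $(Z\setminus Q)\cup Q_0$ as \emph{pruning $Z$ along $Q$}.

\subsection{Bounded spread Haag duality}

\begin{prop}\label{prop:Spread}
For every cone $\Gamma$ and finite set $X$, there are disjoint $Y\supseteq X$, $B\subseteq\Gamma^{+(L+2)}$, and $D\subseteq(\Gamma^c)^{+(L+2)}$, with $Y$ finite, such that $\delta(Y;B,D)\le3/16$.
\end{prop}
\begin{proof}
The statement is symmetric in $\Gamma$ and $\Gamma^c$.
Either no boundary ray is horizontal, or none is vertical, or there is one of each.
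Up to lattice symmetries and complements, this leaves the three cases below.

In each case, we choose $-a$ and $b$ large, and then $m$ large, so that the set $Y$ we specify contains $X$.
We also specify $W_-\subset W=\{a<y<b\}$ and let $W_+\coloneqq W\setminus(Y\cup W_-)$.
By Lemma \ref{lem:Strip}, the sets $B'\coloneqq W_-\cup\ell_a$ and $D'\coloneqq W_+\cup\ell_b$ satisfy $\delta(Y;B',D')=0$.
We obtain $B\subseteq B'$ and $D\subseteq D'$ by at most three prunings, which gives the bound $3/16$.

\smallskip\noindent
\underline{Case 1:} One ray points into the upper half-plane, one into the lower, and $\Gamma$ lies to their left.
Write $\Gamma\cap\ell_a=\{x\le p\}$ and $\Gamma\cap\ell_b=\{x\le q\}$.
Take $m$ so large that $|x|<m$ on $\partial\Gamma\cap\{a\le y\le b\}$.
Set
\begin{align*}
Y&\coloneqq[-m,m]\times[a+2,b-2],\\
W_-&\coloneqq\{x<-m,\ a+2\le y\le b-2\}\cup\{x\le p,\ y=a+1\}\cup\{x\le q,\ y=b-1\}.
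\end{align*}
Prune $B'$ along $\{x\geq p+1,\ y=a\}$; the only adjacent sites of $Y\cup B'$ are $(p,a)$ and $(p,a+1)$.
Prune $D'$ along $\{x\le q,\ y=b\}$; the only adjacent sites of $Y\cup D'$ are $(q+1,b)$ and $(q+1,b-1)$.
The resulting $B$ lies within distance $L+1$ of $\Gamma$, and $D$ lies within distance $L+1$ of $\Gamma^c$.

\smallskip\noindent
\underline{Case 2:} Both rays point into the lower half-plane, and $\Gamma$ is the convex side.
After a reflection, the left ray has negative horizontal component.
Write $\Gamma\cap\ell_a=[p,q]\times\{a\}$.
Then $p\to-\infty$ as $a\to-\infty$, and for large $b,m$, all sites of $\Gamma\cap\{y\geq a\}$ lie in $[p,m]\times[a,b-1]$.
Set
\[
Y\coloneqq[p,m]\times[a+2,b-1],\qquad
W_-\coloneqq(W\cap\{x\le p-2\})\cup([p,q]\times\{a+1\}).
\]
Prune $B'$ along the quadrant $\{x\le p-2,\ y\geq a\}$; the only adjacent site of $Y\cup B'$ is $(p-1,a)$.
Then prune it along $\{x\geq q+1,\ y=a\}$, with adjacent sites $(q,a)$ and $(q,a+1)$.
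The resulting $B$ lies within distance $L+2$ of $[p,q]\times\{a\}\subset\Gamma$.
The set $D\coloneqq D'$ lies in $\Gamma^c$ apart from sites $(x,a+1)$ with $x>q$, and these are adjacent to $(x,a)\in\Gamma^c$.

\smallskip\noindent
\underline{Case 3:} $\Gamma\cap\bbZ^2=\{x\le p,\ y\le q\}$.
Take $a+L+1<q<b-1$ and $m>|p|$, and set
\begin{align*}
Y&\coloneqq[-m,m]\times[a+2,b-1],\\
W_-&\coloneqq(W\cap\{x\le-m-3\})\cup(\{-m-1\}\times[a+1,q])\cup([-m,p]\times\{a+1\}).
\end{align*}
Prune $B'$ along the quadrant $\{x\le-m-3,\ y\geq a\}$, with adjacent site $(-m-2,a)$.
Then prune it along $\{x\geq p+1,\ y=a\}$, with adjacent sites $(p,a)$ and $(p,a+1)$.
Prune $D'$ along $\{x=-m-2,\ y\le q\}$, with adjacent sites $(-m-2,q+1)$ and $(-m-1,q+1)$.
Now $B$ lies in $\Gamma$ apart from the last $L+1$ sites of its bottom row, and $D$ lies in $\Gamma^c$ apart from the sites $\{-m-2\}\times[q-L,q]$.
\end{proof}

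\begin{proof}[Proof of Theorem \ref{thm:Spread}]
The first claim follows from Lemma \ref{lem:FiniteRange} and Theorem \ref{thm:Main}.
For the second, we return to the original lattice.
Put $\rho\coloneqq2m_0(L+3)$.
Given $\Lambda$, let $\Gamma$ be the translate of $\Lambda$ along its axis whose boundary lines are shifted outward by Euclidean distance $\rho$.
Apply Proposition \ref{prop:Spread} to $\Gamma$, representing each block by its lower left site.
Every site of $B$ is then at Euclidean distance less than $\rho$ from $\Gamma$, and every site of $D$ is at Euclidean distance less than $\rho$ from $\bbR^2\setminus\Gamma$.

Hence, once $X$ contains a fixed bounded neighborhood of the two apexes, $D\subseteq\Lambda^c$ and $B\subseteq\Lambda^{+2\rho}$.
So $\kappa(\Lambda,\Lambda^{+2\rho})\le3/16<1/4$.
Proposition \ref{prop:Criterion} gives the theorem with $t=2\rho$, which does not depend on $\Lambda$.
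\end{proof}

\subsection{Exact duality from the boundary axioms}\label{sec:Exact}

We now drop periodicity and assume (LTO1)--(LTO3).

\begin{defn}\label{defn:Admissible}
A set $\Lambda\subseteq\bbZ^\nu$ is \emph{admissible} if for every finite $X$, there are regions $R_1\subseteq R_2\subseteq S$ as in (LTO3) such that
\[
R_1\subseteq\Lambda\setminus X\qquad\text{and}\qquad X\cup(\Lambda\cap S)\subseteq R_2.
\]
\end{defn}

\begin{exs}\label{exs:Admissible}
Tile $\bbZ^2$ by square blocks of side greater than $\max(r,s)$.
Let $\Lambda$ be the union of the blocks whose centers lie in a given cone.
\begin{itemize}
\item
Suppose the cone is convex and both rays point into the lower half-plane.
Up to a lattice rotation, this includes every cone of opening angle less than $\pi/2$.
Let $R_1$ be the intersection of $\Lambda$ with a row of blocks far below $X$.
Let $R_2$ be the union of $R_1$ and a wider block rectangle resting on it, which contains $X$ and the part of $\Lambda$ above $R_1$.
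Let $S$ be the rectangle with the same bottom edge line as $R_1$, extending one block beyond $R_2$ on the other three sides.
This shows that $\Lambda$ is admissible, and it uses the axioms only along a \emph{straight} boundary interval.
\item
Suppose the axioms are also imposed along bent intervals, as in the formulation of (LTO-HD) for cones in \cite{NPW26}.
Then $\Lambda$ is admissible for every cone, half-planes included.
Take large concentric block squares $X\subset T\ll S$, and put $R_1\coloneqq(\Lambda\cap S)\setminus T$ and $R_2\coloneqq(\Lambda\cap S)\cup T$.
\end{itemize}
\end{exs}

\begin{proof}[Proof of Theorem \ref{thm:Exact}]
Given $X$, take $R_1,R_2,S$ as in Definition \ref{defn:Admissible}.
Let $\fD$ be the finite dimensional $\mathrm C^*$-algebra of elements of $p_{R_1}\fA(R_1)p_{R_1}$ commuting with $p_S$.
By (LTO2) and (LTO3),
\[
p_S\fA(R_2)p_S=\fB(R_1\Subset S)\subseteq\fD p_S.
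\]
The surjective $*$-homomorphism $\fD\to\fD p_S$ has a $*$-homomorphic right inverse $j$.
Define
\[
\Phi:\fA(R_2)\to\fA(R_1),\qquad\qquad\Phi(x)\coloneqq j(p_Sxp_S)+\psi(x)\big(1-j(p_S)\big).
\]
This map is ucp and satisfies $p_S\Phi(x)p_S=p_Sxp_S$.
Since $\psi(p_S)=1$, we get $\psi(xz)=\psi(\Phi(x)z)$ for all $x\in\fA(R_2)$ and $z\in\fA(S^c)$.
The data processing inequality now gives $I(R_2:S^c)\le I(R_1:S^c)$.
By \ref{d:CMI},
\[
0\le\delta(R_2\setminus R_1;\ R_1,\ S\setminus R_2)=I(R_2:S^c)-I(R_1:S^c)\le0.
\]
Here $X\subseteq R_2\setminus R_1$, $R_1\subseteq\Lambda$, and $S\setminus R_2\subseteq\Lambda^c$.
Thus $\kappa(\Lambda,\Lambda)=0$, and Proposition \ref{prop:Criterion} gives $\cA(\Lambda^c)'\subseteq\cA(\Lambda)$.
The reverse inclusion is locality.
\end{proof}

\begin{rem}\label{rem:Abstract}
For abstract nets, the faithfulness hypothesis of \cite[Thm.~A]{NPW26} follows from its other hypotheses.
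Write $p_\pm\coloneqq\bigwedge_{R\subset\Lambda_\pm}p_R$ for complementary cones $\Lambda_\pm$.
The axiom (LTO-HD) includes the identity $p_{S_+}p_{S_-}\fA(R)p_S=p_{S_-}\fA(R_-)p_S$, where subscripts denote intersection with $\Lambda_\pm$.
Applying it to $\Omega$ and letting $S$ and then $R$ increase gives $p_+p_-\cH\subseteq\overline{\cA(\Lambda_-)\Omega}$.
If $x\in p_+\cA(\Lambda_+)p_+$ annihilates $\Omega$, then it annihilates $\cA(\Lambda_-)\Omega$, so $xp_-=0$.
Since $x$ commutes with $\cA(\Lambda_-)$, in which $p_-$ has central support one, $x=0$.
The other side is symmetric.
\end{rem}

\end{document}
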